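\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\dist}{\mathrm{dist}}

\title{Marking strategy with constant recourse for Brooks' theorem in fully dynamic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We propose a randomized strategy for maintaining a $\Delta$-coloring of a graph
which changes by insertions and deletions, has maximum degree at most
$\Delta\ge3$ and contains no clique on $\Delta+1$ vertices. By counting the runs
of the strategy which can end in a given coloring, we prove that against an
oblivious adversary the amortized number of recolored vertices is bounded by an
absolute constant. It depends neither on the number $n$ of vertices nor on
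$\Delta$, whereas repairing an arbitrary coloring costs $\Theta(\log_\Delta n)$ in
the worst case. The amortized update time is polynomial in $\Delta$, hence
constant for bounded degree. The result covers list colorings and vertex updates,
and it holds with exponentially small failure probability.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Maintaining a proper coloring of a changing graph is one of the basic problems of
dynamic algorithms. If the maximum degree is at most $\Delta$ and $\Delta+1$ colors
are allowed, the problem is well understood. One recoloring per update suffices,
and constant amortized update time against an oblivious adversary was obtained by
Henzinger and Peng \cite{HP} and by Bhattacharya et al.\ \cite{BGKLS}. By Brooks'
theorem \cite{Brooks}, one color can be saved whenever $\Delta\ge3$ and the graph
contains no $K_{\Delta+1}$. But then a vertex may see every color on its
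neighbors, and a conflict can no longer be removed where it appears.

Panconesi and Srinivasan \cite{PS} showed that a single conflict can always be
removed by recoloring $O(\log_\Delta n)$ vertices, and there are colorings for
which this many are needed. To our knowledge this is the best published bound on
the \emph{recourse}, the number of recolored vertices per update, for $\Delta$
colors. The question is whether a dynamic algorithm, which chooses its own
colorings, can do better. This cannot be taken for granted. For edge coloring a
dynamic forest with $\Delta$ colors, Kaplan, Naori and Sadeh \cite{KNS} proved that
a logarithm is unavoidable, even with amortization and against an oblivious
adversary.

In this paper we settle the question for oblivious adversaries: the amortized
recourse of Brooks' theorem is $\Theta(1)$, uniformly in $n$ and $\Delta$. When no
small repair exists, our strategy moves the conflict along a random path and
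leaves marks behind. The marks allow us to reconstruct the random choices from the
resulting coloring. Since a coloring can store only a limited amount of
information, the total length of the paths is linear in the number of updates.

Several ingredients are known. The growth of neighborhoods without
degree-choosable subgraphs, and the use of vertices with two equally colored
neighbors, are taken from the distributed algorithms of Ghaffari, Hirvonen, Kuhn
and Maus \cite{GHKM}. Reconstructing random choices is Moser's entropy compression
\cite{Moser}, and we use it in the form of a bound on column sums, in the spirit
of \cite{AIS}. Our path is modeled on the random multi-step Vizing chains of
Bernshteyn and Dhawan \cite{BD}, who treat static edge coloring and start each
chain at a random edge. Entropy compression and the local lemma have recently been
applied to other dynamic coloring problems \cite{AY,GP,HMRST}. For each fixed
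$\Delta$, a bound free of $n$ could probably be assembled from a dynamic local
lemma and a distributed reduction, although we have not seen this done. Such a
construction resamples whole neighborhoods, and we do not know how to make its
recourse independent of $\Delta$. Our argument treats all $\Delta\ge3$ at once.

The paper is arranged as follows. Section \ref{sec:strategy} formulates the game,
defines the strategy and states the main results. They are proved in Section
\ref{sec:proof}. Section \ref{sec:general} gives consequences for edge coloring
and for adaptive adversaries, and Section \ref{sec:examples} gives examples which
delimit the results. Section \ref{sec:discussion} contains some remarks. A lemma
on the growth of neighborhoods is proved in the Appendix.

\section{A marking strategy and its implication to dynamic Brooks' theorem}
\label{sec:strategy}

Fix $\Delta\ge3$. An \emph{admissible graph} is a finite simple graph with maximum
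degree at most $\Delta$ and without $K_{\Delta+1}$, in which each vertex $u$ has a
list $L(u)$ of exactly $\Delta$ colors. A \emph{coloring} is a proper coloring
from these lists. Ordinary $\Delta$-coloring is the case of equal lists. An
\emph{update} inserts or deletes an edge, inserts or deletes a vertex together
with its edges, or replaces the list of a vertex.

\bigskip\noindent
\textsc{Dynamic Brooks Coloring Game}\\
\textbf{Protocol:}
\begin{quote}
An admissible graph $G_0$ on $n_0$ vertices and a coloring $\varphi_0$ are given.\\
$\Rec_0:=0$.\\
FOR $t=1,\dots,m$:\\
\hspace*{1.5em}Adversary makes one update and obtains an admissible graph $G_t$.\\
\hspace*{1.5em}Painter announces a coloring $\varphi_t$ of $G_t$.\\
\hspace*{1.5em}$\Rec_t:=\Rec_{t-1}+{}$the number of vertices whose color changed.\\
END FOR
\end{quote}
Adversary is \emph{oblivious} if the sequence of updates is fixed in advance.

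We need some terminology. A \emph{Gallai tree} is a connected graph in which every
block is a clique or an odd cycle. Throughout we put
\[
\ell=44,\qquad r=39\ell ,
\]
and all ties are broken by fixed orders of the vertices and the colors. For a
vertex $o$ let $T(o)$ be the breadth-first search tree of the ball of radius
$8\ell$ around $o$. The \emph{root path} of a vertex is the path in $T(o)$ from
$o$ to it. We call $o$ \emph{tree-like} if
\begin{enumerate}
\item[(T1)] every vertex of $T(o)$ has degree $\Delta$ in the graph, and
\item[(T2)] the union of any four or fewer root paths induces a Gallai tree.
\end{enumerate}

\begin{lemma}
\label{lem:growth}
Let $o$ be a tree-like vertex of an admissible graph, and let $u$ have depth at
most $8\ell-2$ in $T(o)$.
\begin{enumerate}
\item[\rm(a)] The root path of $u$ is the only shortest path from $o$ to $u$.
\item[\rm(b)] $u$ has at least one child and at least $\Delta-1$ grandchildren.
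\item[\rm(c)] If $u\ne o$ has exactly one child, this child has at least two children.
\end{enumerate}
\end{lemma}

The proof is given in the Appendix.

Let $o$ be tree-like and let $\varphi$ be a possibly partial coloring. A colored
vertex $y\neq o$ of $T(o)$ is \emph{loose} under $\varphi$ if at least two colors
of $L(y)$ do not occur on the neighbors of $y$ other than its parent. Otherwise
$y$ is \emph{tight}. Thus for a tight $y$ with parent $p$,
\begin{equation}
\label{eq:tight}
\text{$\varphi$ maps $\{y\}\cup (N(y)\setminus\{p\})$ bijectively onto $L(y)$.}
\end{equation}
Here $N(y)$ is the set of neighbors of $y$, and we write $N[y]=N(y)\cup\{y\}$.

We now define the procedure \textsc{Repair}. Its input is an admissible graph $G$,
a vertex $v$ and a coloring $\varphi$ of $G-v$. It first builds a walk
$W=(w_0,w_1,\dots)$ from $w_0=v$, without changing any color. At a stage where the
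walk is $(w_0,\dots,w_N)$, its \emph{tip} is $z=w_N$ and its \emph{root} is
$o=w_{\max(0,N-6\ell)}$. The following tests are made in order. The first one which
applies defines a set $R$ and stops the walk.
\begin{description}
\item[Test 1.] Some $w_j$ with $j<N-6\ell$ has $\dist(w_j,z)\le3\ell$. Let $R$ be
a shortest path from $z$ to $w_j$.
\item[Test 2.] The root $o$ is not tree-like. Take one root path violating (T1), or
at most four violating (T2). Let $R$ be their union together with the part of $W$
from $o$ to $z$.
\item[Test 3.] Let $D$ consist of $z$ and its descendants in $T(o)$ at most
$\ell+2$ levels below it, with $v$ excluded. Some $y\in D$ is loose under
$\varphi$. Let $R$ be the tree path from $z$ to $y$.
\end{description}
In each case $R$ is connected, contains $z$, and has at most $38\ell+1\le r$
vertices.

If no test applies, the walk is extended. Choose $y$ uniformly among the
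descendants of $z$ exactly $\ell$ levels below $z$. Let $y'$ be the first child of
$y$. Put $a=y'$ if $y'$ has at least two children, and otherwise let $a$ be the
only child of $y'$. By Lemma \ref{lem:growth}, $a$ has at least two children. Let
$x$ be the parent of $a$. Both $x$ and $a$ belong to $D$ and are therefore tight.
In particular the children of $a$ have distinct colors. Let $z'$ be the first
child of $a$ with
\begin{equation}
\label{eq:choice}
\varphi(z')\ne\varphi(x).
\end{equation}
Append to $W$ the tree path from $z$ to $z'$. It has $\ell+2$ or $\ell+3$ edges and
ends with $x,a,z'$. We call it a \emph{segment}, and we call $x$ its \emph{mark}.

Suppose that the walk stops after $k\ge0$ segments, and let $x_i,a_i,z_i$ be the
last three vertices of the $i$-th segment. The mark $x_i$ is \emph{spoiled} if
$R\cap N[x_i]\ne\emptyset$, and \emph{intact} otherwise. Put
\[
A=\{a_i: x_i\text{ is intact}\},\qquad U=(W\cup R)\setminus A .
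\]
The procedure gives each $a_i\in A$ the color $\varphi(z_i)$, erases the colors on
$U$, and then colors $U$ by the deterministic rule of Section
\ref{subsec:complete}. The output is a coloring $\psi$ of $G$.

The \emph{marking strategy} of Painter is as follows. After a deletion he changes
nothing. After the insertion of a vertex $v$ he calls \textsc{Repair} at $v$. After
the replacement of $L(v)$ he erases the color of $v$ and calls \textsc{Repair} at
$v$. After the insertion of an edge $uv$ he does the same if $u$ and $v$ have equal
colors, and otherwise he changes nothing.

Our main result is the following.

\begin{theorem}
\label{thm:main}
There is an absolute constant $C$ with the following property. For every
$\Delta\ge3$, every $(G_0,\varphi_0)$ and every sequence of $m$ updates fixed in
advance, the marking strategy always announces a coloring, and
\[
E[\Rec_m]\le C(n_0+m),\qquad
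P\bigl(\Rec_m>C(n_0+m+\tau)\bigr)\le\Delta^{-\tau}\quad(\tau\ge0).
\]
The same bounds hold for the total running time, with $C$ replaced by $\Delta^C$.
\end{theorem}

Starting from the graph without vertices we get amortized recourse $O(1)$. The
same is true in the usual model of edge updates on $n$ initially isolated
vertices. Indeed, we may regard a vertex as inserted when an edge first touches
it, and this adds at most $2m$ updates. The order $O(1)$ is best possible, since
replacing a list by a disjoint one forces a recoloring.

A single call of \textsc{Repair} can be long. Theorem \ref{thm:main} rests on the
following inequality, in which the output is fixed and we sum over the inputs.

\begin{theorem}
\label{thm:column}
Let $c=(\ell+8)r$. For every admissible $G$, every vertex $v$ and every coloring
$\psi$ of $G$,
\[
\sum_{\varphi}E_\varphi\bigl[\Delta^{k}\,;\ \text{the output is }\psi\bigr]\le2\Delta^{c}.
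\]
Here $\varphi$ ranges over the colorings of $G-v$, $E_\varphi$ refers to
\textsc{Repair} with input $(G,v,\varphi)$, and $k$ is the number of segments.
\end{theorem}

\section{Proof of the theorems}
\label{sec:proof}

We first study the walk and show that \textsc{Repair} is correct. We then count
its runs, and finally combine the counts over all updates.

\subsection{Properties of the walk}

\begin{lemma}
\label{lem:walk}
At every stage the vertices of the walk satisfy
\begin{equation}
\label{eq:sep}
\dist(w_i,w_j)\ge\min(|i-j|,\,2\ell-2).
\end{equation}
If Test 3 stops the walk, then \eqref{eq:sep} remains true when the walk is
prolonged by the path $R$. Moreover every vertex of the walk other than $w_0$ and
the tip satisfies \eqref{eq:tight}, with $p$ its predecessor on the walk.
\end{lemma}

\begin{proof}
We use induction on the stages, with the additional claim that the part of the
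walk from the root to the tip is a shortest path. The first stage is trivial.

Consider a stage with tip $w_N$ at which Tests 1 and 2 do not apply. By Lemma
\ref{lem:growth}(a), the part of the walk from $o$ to $w_N$ is the root path of
$w_N$. Prolong it by any downward tree path with at most $\ell+3$ edges. The result
is again a root path, hence a shortest path. The next root lies on it, which gives
the additional claim.

Let $w_j$ be a new vertex and let $i<j$. If $i\ge N-6\ell$, then
$\dist(w_i,w_j)=j-i$. If $i<N-6\ell$, then Test 1 gives
\[
\dist(w_i,w_j)\ge\dist(w_i,w_N)-(\ell+3)\ge2\ell-2 .
\]
This proves \eqref{eq:sep}, both for a new segment and for the path of Test 3.

When a segment is added, all its vertices except the last one and possibly $w_0$
lie in $D$. They are tight because Test 3 did not apply, and their parents are
their predecessors on the walk.
\end{proof}

By \eqref{eq:sep} the walk is an induced path, so that the procedure stops. The
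positions of two marks differ by at least $\ell+2$. Hence
\begin{equation}
\label{eq:marks}
\dist(x_i,x_j)\ge\ell+2\qquad(i\ne j).
\end{equation}
In particular the sets $N[x_i]$ are disjoint, and at most $r$ marks are spoiled.

\subsection{Completing the coloring}
\label{subsec:complete}

We use the theorem of Borodin \cite{Borodin} and of Erd\H{o}s, Rubin and Taylor
\cite{ERT}: \emph{if a connected graph $H_0$ is not a Gallai tree and every vertex
$u$ has a list of at least $\deg_{H_0}(u)$ colors, then $H_0$ can be properly
colored from these lists.}

First we check the new colors on $A$. Let $a_i\in A$. By \eqref{eq:tight} at
$a_i$, the color $\varphi(z_i)$ belongs to $L(a_i)$ and occurs on no neighbor of
$a_i$ other than $z_i$ and possibly $x_i$. These two vertices are in $U$. No two
vertices of $A$ are adjacent, because $W$ is induced. Thus we have a coloring of
$G-U$.

For $u\in U$ let $L'(u)$ be the set of colors in $L(u)$ which this coloring does
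not use on $N(u)\setminus U$. Let $H$ be a component of $G[U]$. Since
$|L(u)|=\Delta\ge\deg_G(u)$, we have $|L'(u)|\ge\deg_H(u)$ for all $u\in H$. We say
that $u$ has \emph{surplus} if this inequality is strict.

\begin{lemma}
\label{lem:complete}
Every component $H$ of $G[U]$ contains a vertex with surplus, or a connected
induced subgraph on at most $r$ vertices which is not a Gallai tree. Moreover, let
$x_i$ be an intact mark. Then, in every coloring of $G$ which extends the above
coloring of $G-U$, the vertex $x_i$ is loose with respect to its predecessor on
$W$.
\end{lemma}

\begin{proof}
Let $x_i$ be intact, with predecessor $p\in U$. Apart from $p$ and $a_i$, the
neighbors of $x_i$ lie outside $W\cup R$ and keep their colors. By
\eqref{eq:tight} at $x_i$, none of them has the color $\varphi(x_i)$ or
$\varphi(a_i)$, and these are two distinct members of $L(x_i)$. The new color
$\varphi(z_i)$ of $a_i$ differs from $\varphi(x_i)$ by \eqref{eq:choice}, and from
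$\varphi(a_i)$ because $\varphi$ is proper. Hence $x_i$ is loose. Its only neighbor
in $U$ is $p$, so it has surplus.

Removing $A$ cuts $W$ into pieces. Every piece but the last ends in an intact mark.
The last piece contains the tip, which lies in $R$. The set $R$ is connected, and
it is disjoint from $A$ because $a_i\in N[x_i]$. It remains to consider the
component $H$ containing $R$. We distinguish the three tests.

Suppose that Test 1 stopped the walk $(w_0,\dots,w_N)$, with $j<N-6\ell$. Each
segment has at most $\ell+3$ edges. Hence there are at least five marks, and the
last five have positions at least $N-2-4(\ell+3)>j$. By \eqref{eq:marks}, vertices
in different sets $N[x_i]$ are at distance at least $\ell$. The path $R$ has at
most $3\ell$ edges, so it spoils at most four marks. Therefore some intact mark has
position at least $j$. The part of $W$ from $w_j\in R$ to the first such mark
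avoids $A$. Thus $H$ contains this mark, which has surplus.

Suppose that Test 2 stopped the walk. If (T1) fails, then $R$ contains a vertex of
degree less than $\Delta$, and this vertex has surplus. If (T2) fails, the chosen
root paths induce the required subgraph.

Suppose that Test 3 stopped the walk at the loose vertex $y$. By Lemma
\ref{lem:walk}, $W\cup R$ is an induced path ending in $y$. So the neighbors of $y$
other than its parent lie outside $W\cup R$, keep their colors, and leave at least
two colors of $L(y)$ unused. If the parent is in $U$, then
$|L'(y)|\ge2>1=\deg_H(y)$. Otherwise $|L'(y)|\ge1>0=\deg_H(y)$.
\end{proof}

Each component $H$ is now colored as follows. Let $H_0$ be the vertex or the
subgraph given by Lemma \ref{lem:complete}. Color the vertices of $H-H_0$ greedily,
in order of decreasing distance from $H_0$ in $H$. At its turn each of them has an
uncolored neighbor, so a color is available. If $H_0$ is a vertex with surplus, a
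color remains for it. Otherwise every $u\in H_0$ retains at least $\deg_{H_0}(u)$
colors. Then the theorem quoted above applies, and we color $H_0$ by exhaustive
search.

This proves that \textsc{Repair} is correct. Its output $\psi$ is a function of
$\varphi$ and the final walk $W$, and it agrees with $\varphi$ outside $W\cup R$.
Consequently
\begin{equation}
\label{eq:cost}
\text{a call with $k$ segments recolors at most $(\ell+3)k+r+1$ vertices.}
\end{equation}
Such a call takes time $\Delta^{O(1)}(k+1)$. Indeed, if each vertex of $W$ stores
its position, then a stage examines only a ball of constant radius and quadruples
of vertices in it. The final exhaustive search is over at most $\Delta^r$
assignments.

\subsection{Bounding the number of runs from above}

Fix $G$, $v$ and $\psi$. A \emph{run} is a pair $(\varphi,W)$ such that
\textsc{Repair} with input $\varphi$ stops with the walk $W$ with positive
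probability.

\begin{lemma}
\label{lem:count}
At most $\Delta^{c}(84\ell\Delta^3)^k$ runs have $k$ segments and output $\psi$.
\end{lemma}

\begin{proof}
We describe such a run in three steps and count the possibilities at each step.

\emph{The walk.} First specify the indices of the spoiled marks. They form a subset
of $\{1,\dots,k\}$ of size at most $r$, so there are at most $2^k$ possibilities.
Next specify the segments in order. Suppose that the first $i-1$ segments are
known. They determine the tip $z$, the root $o$, the tree $T(o)$ and the set $D$ of
that stage. The next segment is determined by its end $z_i$. If $x_i$ is spoiled,
we name $z_i$ directly. It is $\ell+2$ or $\ell+3$ levels below $z$, so there are
at most $\Delta^{\ell+4}$ possibilities.

If $x_i$ is intact, consider
\[
X=\{y\in D: y\text{ is loose under }\psi\}.
\]
This set is determined by $\psi$ and the first $i-1$ segments. By Lemma
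\ref{lem:complete} it contains $x_i$. Since Test 3 did not apply at this stage,
every $y\in X$ is tight under $\varphi$. Hence $y$ has a neighbor on which
$\varphi$ and $\psi$ differ. This neighbor lies in $W\cup R$ and is within distance
$\ell+3$ of $z$. By \eqref{eq:sep}, applied to the final walk, at most $2\ell+7$
vertices of $W$ are within that distance of $z$. Therefore
\[
|X|\le\Delta(2\ell+7+r)\le42\ell\Delta .
\]
As $z_i$ is a grandchild of $x_i$, there are at most $42\ell\Delta^3$ possibilities
for $z_i$. In total there are at most
$2^k\,\Delta^{(\ell+4)r}\,(42\ell\Delta^3)^k$ possibilities for $W$.

\emph{The set $R$.} It is connected, contains the last vertex of $W$ and has at
most $r$ vertices. So it is the vertex set of a closed walk of length at most
$2r-2$ from that vertex. There are at most $\Delta^{2r}$ possibilities.

\emph{The input $\varphi$.} Outside $W\cup R$ it equals $\psi$. Specify its values
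on $R\setminus\{v\}$ and, if $k\ge1$, on $w_1$. There are at most $\Delta^{r+1}$
possibilities. Now $\varphi$ is known outside $W$, and its remaining values on
$W=(w_0,\dots,w_N)$ are forced. Indeed, let $1\le j<N$ and suppose that
$\varphi(w_j)$ is known. The path $W$ is induced and \eqref{eq:tight} holds at
$w_j$. Hence $\varphi(w_{j+1})$ is the unique color of $L(w_j)$ which differs from
$\varphi(w_j)$ and from the colors on $N(w_j)\setminus W$.

The lemma follows by multiplying the three counts, since
$(\ell+4)r+2r+r+1\le c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:column}]
By Lemma \ref{lem:growth}(b), the random vertex $y$ of an extension is chosen among
at least $(\Delta-1)^{\ell/2}$ vertices. Different choices give different segments,
because $y$ lies on the segment, $\ell$ steps after the old tip. Hence, given its
input, a run with $k$ segments has probability at most $(\Delta-1)^{-k\ell/2}$. By
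Lemma \ref{lem:count} the sum in the theorem is at most
\[
\Delta^{c}\sum_{k\ge0}\Bigl(\frac{84\ell\Delta^4}{(\Delta-1)^{\ell/2}}\Bigr)^k .
\]
For $\Delta\ge3$ we have $\Delta\le(\Delta-1)^2$. With $\ell=44$ the ratio of this
series is therefore at most $3696/(\Delta-1)^{14}\le3696/16384<1/2$.
\end{proof}

\subsection{Bounding the total recourse}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K_t$ be the total number of segments built during the first $t$ updates. Put
\[
f_t(\psi)=E\bigl[\Delta^{K_t}\,;\ \varphi_t=\psi\bigr],\qquad
F_t=\max_\psi f_t(\psi),
\]
where $\psi$ ranges over the colorings of $G_t$. Then $F_0=1$. The graph $G_t$ and
the vertex $v$ at which \textsc{Repair} may be called are not random, and this is
the only place where we use obliviousness. Each call uses fresh randomness, so its
law depends on the past only through its input.

We compare $F_t$ with $F_{t-1}$. Erasing the color of $v$ maps at most $\Delta$
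colorings to the same coloring of $G_t-v$. Hence each input $\varphi$ of the call
at time $t$ satisfies
\[
E\bigl[\Delta^{K_{t-1}}\,;\ \text{\textsc{Repair} is called with input }\varphi\bigr]
\le\Delta F_{t-1}.
\]
By Theorem \ref{thm:column}, the outcomes with a call contribute at most
$2\Delta^{c+1}F_{t-1}$ to $f_t(\psi)$. The outcomes without a call contribute at
most $\Delta F_{t-1}$, where the factor $\Delta$ allows for the color of a deleted
vertex. Thus $F_t\le\Delta^{c+2}F_{t-1}$.

The graph $G_m$ has at most $n_0+m$ vertices, hence at most $\Delta^{n_0+m}$
colorings. Summing $f_m$ over them, we obtain
\begin{equation}
\label{eq:moment}
E\bigl[\Delta^{K_m}\bigr]\le\Delta^{\,n_0+(c+3)m}.
\end{equation}
Jensen's inequality and Markov's inequality give
\[
E[K_m]\le n_0+(c+3)m,\qquad
P\bigl(K_m>n_0+(c+3)m+\tau\bigr)\le\Delta^{-\tau}.
\]
By \eqref{eq:cost} we have $\Rec_m\le(\ell+3)K_m+(r+1)m$. The running time,
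including initialization, is at most $\Delta^{O(1)}(n_0+m+K_m)$. This completes the
proof.
\end{proof}

\section{Generality of the marking strategy}
\label{sec:general}

Since vertex updates are allowed, Theorem \ref{thm:main} applies to line graphs.

\begin{corollary}
Let $d\ge3$. Consider an initially edgeless simple graph whose edges are inserted
and deleted by an oblivious adversary, with maximum degree at most $d$ at all
times. Suppose that each edge comes with a list of $2d-2$ colors. Then a proper
edge coloring from the lists can be maintained with expected amortized recourse
$O(1)$, uniformly in $d$.
\end{corollary}

\begin{proof}
The line graph has maximum degree at most $\Delta=2d-2$, and its cliques have at
most $d\le\Delta$ vertices. An edge update is a vertex update of the line graph.
\end{proof}

The exponential tail in Theorem \ref{thm:main} also measures how much an adaptive
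adversary can gain.

\begin{corollary}
Let $\mathcal S$ be a finite set of sequences of $m$ updates from
$(G_0,\varphi_0)$. Suppose that Adversary selects a member of $\mathcal S$ knowing
all the random bits of Painter. Then with probability at least $1-\Delta^{-\tau}$,
\[
\Rec_m\le C\bigl(n_0+m+\tau+\log_\Delta|\mathcal S|\bigr).
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} to each member of $\mathcal S$, with
$\tau+\log_\Delta|\mathcal S|$ in place of $\tau$, and take the union bound.
\end{proof}

Thus the amortized recourse remains constant as long as Adversary makes
$O(\log\Delta)$ bits of adaptive choice per update. For unrestricted edge updates
on $n$ vertices we have $|\mathcal S|\le n^{2m}$, and the corollary gives the
classical order $1+\log_\Delta n$.

\section{Examples}
\label{sec:examples}

Our first example is the standard one showing that no constant bound holds for a
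single repair of an arbitrary coloring. Take a tree of height $h$ whose root has
$\Delta$ children and whose other internal vertices have $\Delta-1$ children. Leave
the root uncolored and give its children the colors $1,\dots,\Delta$. Give the
children of every other internal vertex all the colors different from its own.
Whichever color the root receives, one of its children must change. The new color
of that child forces one of its own children to change, and so on. Hence at least
$h=\Omega(\log_\Delta n)$ vertices are recolored. This also explains the term $n_0$
in Theorem \ref{thm:main}: the initial coloring may be of this kind.

Our second example shows that the theorem does not extend to $\Delta-1$ colors for
all $\Delta$, even if the graph always remains colorable. Let $\Delta=4$. In a
$3$-coloring of $K_4$ minus an edge, the two nonadjacent vertices have the same
color. Glue $p$ copies into a chain at these vertices, so that $p+1$ vertices are
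forced to share a color. Take two disjoint chains. Adversary alternately joins an
end of one chain to an end of the other by an edge, and by one more copy of $K_4$
minus an edge. Each alternation takes a bounded number of updates, and all graphs
are $3$-colorable with maximum degree $4$. The two forced colors must alternately
differ and agree, so each alternation recolors at least $p+1$ vertices. The
amortized recourse is $\Omega(n)$ for every strategy. Two long paths, joined
alternately by an edge and by a path of length two, show in the same way that
$\Delta=2$ must be excluded.

\section{Some discussions}
\label{sec:discussion}

We have shown that Brooks' theorem can be maintained with constant amortized
recourse, just as a $(\Delta+1)$-coloring can. Two features of tight vertices make
the bound independent of $\Delta$. They leave almost no loose vertices near the
walk, so that a mark is cheap to locate. They also determine the old colors along
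the walk, so that recoloring the walk loses almost no information.

We made no attempt to optimize the constants, and the exponent of $\Delta$ in the
running time is large. The theorem gives constant update time only for bounded
$\Delta$. We do not know whether constant update time is possible for all
$\Delta$.

Our bounds are amortized, and they concern an oblivious adversary and a fixed upper
bound $\Delta$ on the degrees. It remains open whether a deterministic strategy can
have constant amortized recourse, and whether the number of colors can follow the
current maximum degree at constant cost.

\appendix

\section{A growth lemma}

Here we prove Lemma \ref{lem:growth}. It is a variant, for subtrees, of the growth
estimate of \cite{GHKM}. We use the fact that a $2$-connected subgraph of a Gallai
tree lies in one block. Hence either it is an odd cycle, or its vertices are
pairwise adjacent.

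\begin{proof}[Proof of Lemma \ref{lem:growth}]
Let $e$ be an edge of the graph with both ends in $T(o)$ which is not an edge of
$T(o)$. Let $C_e$ be the cycle formed by $e$ and the tree path between its ends.
Its \emph{top} is its vertex of least depth. The cycle $C_e$ lies in the union of
two root paths.

Suppose that the ends of $e$ have different depths. The depths then differ by one,
so $C_e$ is even, and by (T2) its vertices are pairwise adjacent. But the top is at
least two levels above the deeper end, which is impossible in a breadth-first
search tree. Thus every such edge is \emph{horizontal}, that is, it joins vertices
of equal depth. This proves (a).

Next suppose that $e\ne f$ and that $C_e$ and $C_f$ share a tree edge. Their union
is $2$-connected, is not a cycle, and lies in four root paths. By (T2) its vertices
are pairwise adjacent. In particular the top of each cycle is adjacent to the ends
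of its horizontal edge, and so is their parent. We conclude:
\begin{equation}
\label{eq:star}
\begin{array}{l}
\text{$C_e$ and $C_f$ are triangles with the same top,}\\
\text{and all their vertices are pairwise adjacent.}
\end{array}
\end{equation}

For $u\ne o$ of depth at most $8\ell-1$, let $h(u)$ be the number of horizontal
edges at $u$. By (T1), $u$ has $t(u)=\Delta-1-h(u)$ children. The cycles of all
horizontal edges at $u$ contain the edge from $u$ to its parent. If $h(u)\ge2$,
then \eqref{eq:star} shows that the horizontal neighbors of $u$ are siblings of
$u$, and that together with $u$ and its parent they form a clique on $h(u)+2$
vertices. As there is no $K_{\Delta+1}$, we get $h(u)\le\Delta-2$. This also holds
if $h(u)\le1$, because $\Delta\ge3$. Therefore
\[
1\le t(u)\le\Delta-1 .
\]

Now let $u\ne o$ have depth at most $8\ell-2$, and let $u'$ be a child of $u$. We
claim that $h(u')\le t(u)-1$. This is clear if all horizontal neighbors of $u'$ are
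its siblings. Otherwise $h(u')=1$ by the preceding paragraph. The cycle of this
horizontal edge is not a triangle, and it contains the edge from $u$ to its parent.
By \eqref{eq:star}, $u$ has no horizontal edge. So $t(u)=\Delta-1\ge2$, and the
claim again holds.

It follows that $t(u')\ge\Delta-t(u)$ for every child $u'$ of $u$. For $t(u)=1$
this gives (c). In general $u$ has at least
\[
t(u)\bigl(\Delta-t(u)\bigr)\ge\Delta-1
\]
grandchildren. Finally, the root has $\Delta$ children, each of which has a child.
This proves (b).
\end{proof}

\end{document}
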